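\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\major}{\mathfrak{M}}
\newcommand{\minor}{\mathfrak{m}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\coll}{coll}

\begin{document}

\title{A short proof of the Hall--Paige asymptotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard, Manners, and Mrazovi\'c showed that a group $G$ of order $n$ satisfying the Hall--Paige condition has $(e^{-1/2}+o(1))\,|G^\ab|\,n!^2/n^n$ complete mappings. We give a short self-contained proof of this theorem and of its generalization to the equation $\pi_1\pi_2\pi_3=f$ in bijections. An inclusion--exclusion identity and a random ordering allow us to evaluate major arcs of linear width in one step, after which crude estimates suffice for the minor arcs.
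\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of order $n$. A permutation $\phi$ of $G$ is called a \emph{complete mapping} if the $n$ products $x\phi(x)$ are distinct, that is, if the cells $(x,\phi(x))$ form a transversal of the multiplication table of $G$.

The identity permutation is complete when $n$ is odd, whereas the group of order $2$ has no complete mapping. The obstruction lies in the abelianization $G^\ab=G/G'$: multiplying together the products $x\phi(x)$ there shows that a complete mapping can exist only if
\[
  \prod_{x\in G}x\in G'.
\]
This is the \emph{Hall--Paige condition}. By~\cite{hp}, it fails exactly when the Sylow $2$-subgroups of $G$ are cyclic and nontrivial. Its sufficiency, conjectured by Hall and Paige, was established by Wilcox, Evans, and Bray~\cite{wilcox,evans,bray} with the help of the classification of finite simple groups. Eberhard, Manners, and Mrazovi\'c later counted the complete mappings, without using the classification.

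\begin{theorem}[{\cite[Theorem~1.2]{EMM}}]\label{thm:hp}
A group $G$ of order $n$ satisfying the Hall--Paige condition has
\[
  (e^{-1/2}+o(1))\,|G^\ab|\,n!^2/n^n
\]
complete mappings.
\end{theorem}

The existence of a complete mapping in large groups has since been reproved and generalized by absorption methods~\cite{MP,LWZ}, but these do not give the asymptotic. The purpose of this paper is to give a short proof of Theorem~\ref{thm:hp}. We assume nothing beyond the basic representation theory of finite groups.

\subsection{Counting triples of bijections}

We prove the theorem in the general form given in~\cite{EMM}. Write $[n]=\{1,\dots,n\}$. A \emph{collision} of $f\colon[n]\to G$ is a two-element set $\{i,j\}$ with $f(i)=f(j)$. Let $\coll(f)$ be the number of collisions, and put $\frakS(f)=\exp(-\coll(f)/n^2)$.

\begin{theorem}[{\cite[Theorem~1.7]{EMM}}]\label{thm:main}
Suppose that $G$ has order $n$ and that $f\colon[n]\to G$ satisfies
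\begin{equation}\label{eq:condition}
  \prod_{i=1}^n f(i)\equiv\prod_{x\in G}x \pmod{G'}.
\end{equation}
Then the number $N(f)$ of triples of bijections $\pi_1,\pi_2,\pi_3\colon[n]\to G$ with pointwise product $\pi_1\pi_2\pi_3=f$ satisfies
\[
  N(f)=(\frakS(f)+o(1))\,|G^\ab|\,n!^3/n^n
\]
as $n\to\infty$, uniformly in $G$ and $f$.
\end{theorem}

To deduce Theorem~\ref{thm:hp}, take $f\equiv1$. Then~\eqref{eq:condition} is the Hall--Paige condition and $\frakS(f)=e^{-1/2}+o(1)$. Given $\pi_1$, write $\pi_2=\phi\circ\pi_1$. The equation determines the function $\pi_3$, which is a bijection exactly when $\phi$ is complete. So $N(f)$ is $n!$ times the number of complete mappings.

\subsection{Relation to earlier proofs}

The proof in~\cite{EMM}, which builds on the abelian case~\cite{EMM-cyclic,moreon}, expands $N(f)$ over the irreducible representations of $G^n$ and distinguishes three ranges. The major arcs, of width about $n^{1/2}$, are evaluated by M\"obius inversion on the partition lattice, a theory of ranks of partition systems, and generating functions. The low-entropy minor arcs require a sharp $L^2$ estimate from~\cite{EMM-cyclic}, a recursion for operator norms, and an inverse theorem for that recursion. The high-entropy minor arcs require a nonabelian Hilbert--Schmidt bound and further generating function estimates.

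We start from the same expansion but need none of these tools. Our major arcs have width proportional to $n$, so the middle range disappears. The main new ingredient is Lemma~\ref{lem:closed}, an estimate for the probability that independent random triples repeat all of their coordinates. It is strong enough to absorb any loss exponential in the number of triples. On the minor arcs we can then afford to lose a factor $e^{o(n)}$, and this lets us treat matrix coefficients one at a time, as though $G$ were abelian.

Several ideas are borrowed, although we prove everything we use. From~\cite{EMM} we take the symmetry between the major arcs, the grouping of representations by support, the role of pairings in the main term, and the AM--GM argument on a torus: our Lemma~\ref{lem:torus} is a weak form of the inequality deduced from~\cite[Lemma~6.2]{EMM}. Sorting minor arcs by the size of their permutation orbits goes back to~\cite{EMM-cyclic}.

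The closest precedent for Section~\ref{sec:major} is the later paper~\cite{EMM-quasi}, which recovers Theorem~\ref{thm:hp} for sufficiently quasirandom groups. It bounds the middle range without representation theory, using a majorant and generating functions, while retaining partition systems for the major arcs. Our weight $\kappa$ is a specialization of a product in~\cite[Section~4]{EMM-quasi}. Up to sign it is also the vertex weight in the loop series of Chertkov and Chernyak~\cite{CC}, as applied to permanents in~\cite{WC}. Finally, revealing variables in a random order is a familiar device; see for instance~\cite{radhakrishnan}.

We make no attempt to obtain good constants, and we do not address the explicit numerical bounds or the lower-order terms that are also derived in~\cite{EMM}.

\subsection{Layout of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to two propositions, which are proved independently in Sections~\ref{sec:major} and~\ref{sec:minor}.

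\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We regard elements of $G^n$ as functions $[n]\to G$, multiplied and inverted pointwise. From now on $\pi,\pi_1,\pi_2,\pi_3\in G^n$ are independent uniformly random bijections. We assume that $n$ is large, and all asymptotic notation is uniform in $G$ and $f$. We write $\one[E]$ for the indicator of a statement $E$, and set $(n)_m=n(n-1)\cdots(n-m+1)$ and $0^0=1$. For integers $b\ge1$ we have the standard inequalities
\begin{equation}\label{eq:stirling}
  (b/e)^b\le b!\le eb\,(b/e)^b,
  \qquad
  \binom nb\le (en/b)^b .
\end{equation}

\subsection{Nonabelian Fourier analysis}

For a finite group $\Gamma$, let $\Irr(\Gamma)$ consist of one unitary matrix representation from each isomorphism class of irreducible complex representations. The space $L^2(\Gamma)$ is taken with respect to the uniform probability measure. We use the following facts (see~\cite[Chapters~2 and~3]{serre}).
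\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $g\in\Gamma$ we have $\sum_{\rho\in\Irr(\Gamma)}\dim\rho\cdot\tr\rho(g)=|\Gamma|\,\one[g=1]$.
\item\label{F2} The normalized matrix entries $g\mapsto(\dim\rho)^{1/2}\rho(g)_{ab}$, for $\rho\in\Irr(\Gamma)$ and $1\le a,b\le\dim\rho$, form an orthonormal basis of $L^2(\Gamma)$.
\item\label{F3} We may take $\Irr(G^n)$ to consist of the products $\rho_1\otimes\cdots\otimes\rho_n$ with $\rho_i\in\Irr(G)$.
\end{enumerate}
The one-dimensional representations of $G$ are called \emph{linear characters}. They are trivial on $G'$, and there are $|G^\ab|$ of them. Multiplication by a linear character permutes $\Irr(G)$, up to isomorphism.

\section{Outline of the proof}\label{sec:outline}

Applying~\ref{F1} to $G^n$ gives
\begin{equation}\label{eq:expansion}
  \frac{n^nN(f)}{n!^3}=n^n\,\P(\pi_1\pi_2\pi_3=f)=\sum_{\rho\in\Irr(G^n)}T(\rho),
\end{equation}
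where
\[
  T(\rho)=\dim\rho\cdot\E\tr\rho(\pi_1\pi_2\pi_3f^{-1}).
\]
Fix $\delta=2^{-78}$. For a linear character $\lambda$ of $G$, the \emph{major arc} $\major_\lambda$ is the set of all $\rho=\rho_1\otimes\cdots\otimes\rho_n$ such that $\rho_i\ne\lambda$ for at most $\delta n$ indices $i$. Since $\delta<1/2$, these $|G^\ab|$ sets are disjoint. The remaining representations form the set $\minor$ of \emph{minor arcs}.

\begin{proposition}\label{prop:major}
If $f$ satisfies~\eqref{eq:condition}, then $\sum_{\rho\in\major_\lambda}T(\rho)$ is independent of $\lambda$ and equals $\frakS(f)+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:minor}
For every $f$ we have $\sum_{\rho\in\minor}|T(\rho)|=o(1)$.
\end{proposition}

Together these show that~\eqref{eq:expansion} equals $(\frakS(f)+o(1))\,|G^\ab|$, which is Theorem~\ref{thm:main}.

\section{Major arcs}\label{sec:major}

We first eliminate the representations. Put $g_i=\pi_1(i)\pi_2(i)\pi_3(i)f(i)^{-1}$, so that
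\[
  T(\rho)=\E\prod_{i=1}^n\bigl(\dim\rho_i\cdot\tr\rho_i(g_i)\bigr).
\]
Multiplying every $\rho_i$ by $\lambda$ maps $\major_1$ bijectively onto $\major_\lambda$. By~\eqref{eq:condition}, it multiplies the product above by $\prod_i\lambda(g_i)=s^3s^{-1}$, where $s=\prod_{x\in G}\lambda(x)$. The substitution $x\mapsto x^{-1}$ shows that $s=s^{-1}$, so this factor is $1$. Hence all the major arcs contribute equally, and we need only consider $\major_1$.

Group the representations according to the set $X=\{i:\rho_i\ne1\}$. By~\ref{F1}, the sum of $\dim\rho_i\cdot\tr\rho_i(g_i)$ over all $\rho_i\neq 1$ is $n\one[g_i=1]-1$. Therefore
\begin{equation}\label{eq:WX}
  \sum_{\rho\in\major_1}T(\rho)=\sum_{\substack{X\subset[n]\\|X|\le\delta n}}W_X,
  \qquad\text{where}\qquad
  W_X=\E\prod_{i\in X}\bigl(n\one[g_i=1]-1\bigr).
\end{equation}

\subsection{From bijections to independent triples}

Let $X\subset[n]$ have size $m$. A \emph{configuration} on $X$ is a family $v=(v_i)_{i\in X}$ of triples $v_i=(x_i,y_i,z_i)\in G^3$, or equivalently three functions $x,y,z\colon X\to G$. Define
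\begin{equation}\label{eq:kappa}
  \kappa(x)=\sum_{Y\subset X}(-1)^{m-|Y|}\,\one[x|_Y\text{ is injective}]
  =(-1)^m\prod_{g\in G}\bigl(1-|x^{-1}(g)|\bigr).
\end{equation}
The two expressions agree because $x|_Y$ is injective exactly when $Y$ contains at most one point of each fibre of $x$. Put $K(v)=\kappa(x)\kappa(y)\kappa(z)$. The first expression shows that $|K(v)|\le8^m$.

Let $L_i=\{(a,b,c)\in G^3:abc=f(i)\}$. For $Z\subset X$, let $\P_Z$ and $\E_Z$ refer to the random configuration on $X$ whose triples are independent, with $v_i$ uniform on $G^3$ for $i\in Z$ and uniform on $L_i$ for $i\notin Z$. In either case,
\begin{equation}\label{eq:pairwise}
  \text{any two coordinates of $v_i$ are jointly uniform on $G^2$.}
\end{equation}

\begin{lemma}\label{lem:identity}
We have
\[
  W_X=\pfrac{n^m}{(n)_m}^3\sum_{Z\subset X}(-1)^{|Z|}\,\E_ZK(v).
\]
\end{lemma}

\begin{proof}
Let $w(v)=\prod_{i\in X}(n\one[v_i\in L_i]-1)$. The restrictions of $\pi_1,\pi_2,\pi_3$ to $X$ are independent uniformly random injections, so
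\[
  W_X=\frac1{(n)_m^3}\sum_{v}\one[x\text{ injective}]\,\one[y\text{ injective}]\,\one[z\text{ injective}]\,w(v).
\]
The sum of $w$ over any one of its $3m$ variables, with the others fixed, is zero. In~\eqref{eq:kappa} the term $Y=X$ is $\one[x\text{ injective}]$, and every other term is independent of some variable $x_i$. We may therefore replace $\one[x\text{ injective}]$ by $\kappa(x)$ without changing the sum. Doing the same for $y$ and then for $z$ gives
\[
  W_X=\frac1{(n)_m^3}\sum_vK(v)\,w(v).
\]
Now expand $n^{-3m}w(v)=\prod_{i\in X}(n^{-2}\one[v_i\in L_i]-n^{-3})$, noting that the $i$th factor is the uniform distribution on $L_i$ minus the uniform distribution on $G^3$.
\end{proof}

\subsection{Closed configurations}

Call a configuration \emph{closed} if none of $x,y,z$ takes any value exactly once. By the second expression in~\eqref{eq:kappa}, $K(v)=0$ unless $v$ is closed. Call a two-element set $\{i,j\}\subset X$ a \emph{twin pair} if $v_i=v_j$ and no $v_l$ with $l\notin\{i,j\}$ agrees with this triple in any coordinate. Distinct twin pairs are disjoint.

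The next lemma is the heart of the proof. A bound with exponent $m$ would roughly balance the $\binom nm$ choices of $X$; the extra $m/6$ pays for all other losses.

\begin{lemma}\label{lem:closed}
If $Z\subset X\subset[n]$ and $|X|=m$, then
\[
  \P_Z(v\text{ is closed and has no twin pair})\le7^m(m/n)^{7m/6}.
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Put $t=n/m\ge1$. Given a linear order $\prec$ on $X$, let $a_i\in\{0,1,2,3\}$ be the number of coordinates in which $v_i$ agrees with at least one earlier triple, and let
\[
  A_\prec(v)=\sum_{i\in X}\min(a_i,2).
\]

First fix the order, and reveal the triples in that order. Whatever the earlier triples are, \eqref{eq:pairwise} shows that the conditional probability of $a_i\ge1$ is at most $3m/n=3/t$, and that of $a_i\ge2$ is at most $3m^2/n^2=3/t^2$. So the conditional expectation of $t^{\min(a_i,2)}$ is at most $1+3+3=7$, and hence
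\begin{equation}\label{eq:moment}
  \E_Z\,t^{A_\prec(v)}\le7^m.
\end{equation}

Next fix a closed configuration $v$ with no twin pair, and choose the order uniformly at random. Let $i\in X$. Since $v$ is closed, there are indices $j_1,j_2,j_3\ne i$ such that $v_{j_s}$ agrees with $v_i$ in coordinate $s$. We can choose them not all equal. Indeed, if they all equal $j$ then $v_i=v_j$, and as $\{i,j\}$ is not a twin pair, one of them can be replaced by an index outside $\{i,j\}$.

The set $\{i,j_1,j_2,j_3\}$ thus has at least three elements, so with probability at least $2/3$ some $j_s$ precedes $i$, and then $a_i\ge1$. Moreover, the event that $j_s\prec i$ for at least two values of $s$ has probability exactly $1/2$, because reversing the order exchanges it with its complement. On this event $a_i\ge2$. So $\min(a_i,2)$ has mean at least $2/3+1/2=7/6$, and by Jensen's inequality
\[
  \E_\prec\,t^{A_\prec(v)}\ge t^{7m/6}.
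\]

Averaging~\eqref{eq:moment} over all orders, we conclude that such configurations $v$ have total probability at most $7^mt^{-7m/6}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:major}}

We sort the closed configurations by their number of twin pairs. For $k,r\ge0$ with $m=2k+r\le\delta n$, put
\[
  W_{k,r}=\pfrac{n^m}{(n)_m}^3\sum_{|X|=m}\sum_{Z\subset X}(-1)^{|Z|}\,
  \E_Z\bigl(K(v)\,\one[v\text{ has exactly $k$ twin pairs}]\bigr),
\]
and put $W_{k,r}=0$ if $2k+r>\delta n$. By~\eqref{eq:WX} and Lemma~\ref{lem:identity},
\[
  \sum_{\rho\in\major_1}T(\rho)=\sum_{k,r\ge0}W_{k,r}.
\]

\emph{A uniform bound.} Deleting all $k$ twin pairs from a closed configuration leaves a closed configuration on $r$ indices with no twin pair. There are at most $n^m/(k!\,r!)$ ways to choose $k$ disjoint pairs and $r$ further indices in $[n]$. For each pair, $\P_Z(v_i=v_j)\le n^{-2}$ by~\eqref{eq:pairwise}. These $k$ events and the remaining $r$ triples are mutually independent, and Lemma~\ref{lem:closed} applies to the latter. Finally $(n^m/(n)_m)^3\le8^m$ as $m\le n/2$, there are $2^m$ sets $Z$, and $|K|\le8^m$. Altogether,
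\begin{equation}\label{eq:dominate}
  |W_{k,r}|\le2^{7m}\cdot\frac{n^m}{k!\,r!}\cdot n^{-2k}\cdot7^r\pfrac rn^{7r/6}
  \le\frac{2^{14k}}{k!}\Bigl(2^{12}(r/n)^{1/6}\Bigr)^r,
\end{equation}
where we used $r^r/r!\le e^r$ and $2^7\cdot7e<2^{12}$. In particular $W_{k,r}=o(1)$ for fixed $k\ge0$ and $r\ge1$. Since $2^{12}\delta^{1/6}=1/2$, the bound~\eqref{eq:dominate} also gives
\begin{equation}\label{eq:summable}
  |W_{k,r}|\le 2^{14k-r}/k!\qquad\text{for all }k,r\ge0.
\end{equation}

\emph{The terms with $r=0$.} Fix $k$. If $|X|=2k$ and $v$ has $k$ twin pairs, then these form a partition $\calP$ of $X$. Each of $x,y,z$ takes $k$ values twice each, so $K(v)=(-1)^{3k}=(-1)^k$.

Now fix $X$, $Z$, and a partition $\calP$ of $X$ into pairs. For $\{i,j\}\in\calP$ we have
\[
  \P_Z(v_i=v_j)=
  \begin{cases}
    n^{-2}\,\one[f(i)=f(j)]&\text{if }i,j\notin Z,\\
    n^{-3}&\text{otherwise.}
  \end{cases}
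\]
If these $k$ independent events have positive probability, condition on all of them. The $k$ common values are then independent, each uniform on $G^3$ or on some $L_i$. So with probability $1-O(k^2/n)$ no two of them agree in any coordinate, which is to say that every member of $\calP$ is a twin pair. Thus
\[
  \P_Z(\calP\text{ consists of twin pairs})
  =n^{-2k}\bigl(\one[Z=\emptyset]\,\one[\calP\text{ consists of collisions}]+O_k(1/n)\bigr).
\]
There are at most $n^{2k}$ choices of $(X,\calP)$, and $n^{2k}/(n)_{2k}=1+O_k(1/n)$. Hence $W_{k,0}=(-1)^kn^{-2k}D_k+O_k(1/n)$, where $D_k$ is the number of sets of $k$ disjoint collisions of $f$. Only $O_k(n^{2k-1})$ ordered $k$-tuples of collisions fail to be disjoint, so $k!\,D_k=\coll(f)^k+O_k(n^{2k-1})$, and
\[
  W_{k,0}=\frac1{k!}\left(-\frac{\coll(f)}{n^2}\right)^k+O_k(1/n).
\]

\emph{Conclusion.} We have shown that, for each fixed $k$ and $r$,
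\[
  W_{k,r}-\frac{\one[r=0]}{k!}\left(-\frac{\coll(f)}{n^2}\right)^k=o(1).
\]
By~\eqref{eq:summable} and the inequality $\coll(f)\le n^2$, this difference is at most $2\cdot2^{14k-r}/k!$ in absolute value. That bound is summable over $k$ and $r$ and does not depend on $G$ or $f$. Dominated convergence gives $\sum_{k,r}W_{k,r}=\frakS(f)+o(1)$, as required.\qed

\section{Minor arcs}\label{sec:minor}

For $\rho\in\Irr(G^n)$ let
\[
  M_\rho=\E\rho(\pi),\qquad p(\rho)=\dim\rho\cdot\|M_\rho\|_\HS^2,
\]
where $\|M\|_\HS^2=\sum_{a,b}|M_{ab}|^2$. The density of $\pi$ with respect to the uniform measure on $G^n$ is $n^n/n!$ on bijections and zero elsewhere. Parseval's identity for the basis~\ref{F2} therefore gives
\begin{equation}\label{eq:parseval}
  \sum_\rho p(\rho)=n^n/n!\le e^n.
\end{equation}
Since $\pi_1,\pi_2,\pi_3$ are independent, $T(\rho)=\dim\rho\cdot\tr(M_\rho^3\,\rho(f)^{-1})$. The matrix $\rho(f)$ is unitary and $\|\cdot\|_\HS$ is submultiplicative, so by Cauchy--Schwarz
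\[
  |T(\rho)|\le\dim\rho\cdot\|M_\rho\|_\HS^3=p(\rho)^{3/2}(\dim\rho)^{-1/2}.
\]

The symmetric group $S_n$ acts on $\Irr(G^n)$ by permuting the factors. This action preserves $\minor$ and $\dim\rho$. It also preserves $p(\rho)$, because permuting the coordinates of $\pi$ does not change its distribution. For an orbit $O$ containing $\rho$, define its \emph{mass} and its \emph{denominator} by
\[
  p(O)=|O|\,p(\rho),\qquad q(O)=|O|\dim\rho.
\]
In this notation the last inequality becomes
\begin{equation}\label{eq:orbit}
  \sum_{\rho\in O}|T(\rho)|\le p(O)^{3/2}\,q(O)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:denominator}
If $O\subset\minor$ then $q(O)\ge2^{\delta n}$.
\end{lemma}

\begin{proof}
Let $\rho\in O$, and let $a_1\ge a_2\ge\cdots$ be the multiplicities of its distinct factors. Then
\[
  |O|=\prod_{j\ge2}\binom{a_1+\dots+a_j}{a_j}\ge\prod_{j\ge2}\binom{2a_j}{a_j}\ge2^{n-a_1}.
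\]
If the factor of multiplicity $a_1$ is a linear character, then $n-a_1>\delta n$ by the definition of $\minor$. Otherwise $\dim\rho\ge2^{a_1}$, and so $q(O)\ge2^n$.
\end{proof}

\subsection{The mass at small denominators}

We will show that the orbits with $q(O)\le e^{4n}$ have subexponential total mass. The following inequality makes no use of the group structure.

\begin{lemma}\label{lem:torus}
Let $\psi_1,\dots,\psi_k\in L^2(G)$ be orthonormal, and let $b_1,\dots,b_k$ be positive integers with sum $n$. Let $\Omega$ be the set of words $\omega\in[k]^n$ in which each letter $l$ occurs $b_l$ times. Then
\[
  \sum_{\omega\in\Omega}\Bigl|\E\prod_{i=1}^n\psi_{\omega_i}(\pi(i))\Bigr|^2\le(en/k)^k.
\]
\end{lemma}

\begin{proof}
By symmetry the expectation has the same value $c$ for all $\omega\in\Omega$. For every bijection $\pi$, the sum $\sum_{\omega\in\Omega}\prod_i\psi_{\omega_i}(\pi(i))$ is the coefficient of $u_1^{b_1}\cdots u_k^{b_k}$ in the polynomial
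\[
  F(u)=\prod_{g\in G}\bigl(u_1\psi_1(g)+\dots+u_k\psi_k(g)\bigr).
\]
This coefficient therefore equals $|\Omega|\,c$. On the torus given by $|u_l|^2=b_l/n$ for all $l$, the AM--GM inequality and orthonormality give
\[
  |F(u)|^2\le\Bigl(\frac1n\sum_{g\in G}\Bigl|\sum_lu_l\psi_l(g)\Bigr|^2\Bigr)^n=\Bigl(\sum_l|u_l|^2\Bigr)^n=1.
\]
Cauchy's coefficient estimate now yields $|\Omega|^2|c|^2\prod_l(b_l/n)^{b_l}\le1$. Since $|\Omega|=n!/\prod_lb_l!$, we obtain from~\eqref{eq:stirling} and AM--GM that
\[
  |\Omega|\,|c|^2\le\frac{n^n}{n!}\prod_{l=1}^k\frac{b_l!}{b_l^{b_l}}\le\prod_{l=1}^k(eb_l)\le(en/k)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
We have $\sum_{O\colon q(O)\le e^{4n}}p(O)\le e^{o(n)}$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be the basis~\ref{F2} of $L^2(G)$. By~\ref{F3}, the corresponding basis of $L^2(G^n)$ consists of the functions $x\mapsto\prod_i\psi_{\omega_i}(x_i)$, indexed by words $\omega\in[n]^n$. Say that $\omega$ \emph{belongs} to $\rho$ if $\psi_{\omega_i}$ is a normalized entry of $\rho_i$ for every $i$. Exactly $(\dim\rho)^2$ words belong to $\rho$, and
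\begin{equation}\label{eq:words}
  p(\rho)=\sum_{\omega\text{ belongs to }\rho}\Bigl|\E\prod_{i=1}^n\psi_{\omega_i}(\pi(i))\Bigr|^2.
\end{equation}

Suppose $q(O)\le e^{4n}$. The set of words belonging to members of $O$ is invariant under rearrangement and has size $|O|(\dim\rho)^2\le q(O)^2\le e^{8n}$. A word with $k$ distinct letters has at least $k!$ rearrangements. So each of these words has at most $k_0$ distinct letters, where $k_0$ is the largest integer with $k_0!\le e^{8n}$. By~\eqref{eq:stirling}, $k_0=o(n)$.

Up to rearrangement there are $\binom nk\binom{n-1}{k-1}\le(en/k)^{2k}$ words with exactly $k$ distinct letters. We sum~\eqref{eq:words} and apply Lemma~\ref{lem:torus} to each rearrangement class. As $(en/k)^k$ is increasing for $1\le k\le n$, this gives
\[
  \sum_{O\colon q(O)\le e^{4n}}p(O)\le\sum_{k=1}^{k_0}(en/k)^{3k}\le k_0\,(en/k_0)^{3k_0}=e^{o(n)}.\qedhere
\]
\end{proof}

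\subsection{Proof of Proposition~\ref{prop:minor}}

We sum~\eqref{eq:orbit} over the orbits $O\subset\minor$ in two ranges, using $\sum p(O)^{3/2}\le(\sum p(O))^{3/2}$ in each. For $q(O)\le e^{4n}$ we apply Lemmas~\ref{lem:denominator} and~\ref{lem:mass}, and for $q(O)>e^{4n}$ we apply~\eqref{eq:parseval}. The result is
\[
  \sum_{\rho\in\minor}|T(\rho)|\le e^{o(n)}\,2^{-\delta n/2}+e^{3n/2}\,e^{-2n}=o(1).
\]
This proves Proposition~\ref{prop:minor}, and with it Theorems~\ref{thm:main} and~\ref{thm:hp}.\qed

\begin{thebibliography}{BCCSZ20}

\bibitem[BCCSZ20]{bray}
J.~N. Bray, Q.~Cai, P.~J. Cameron, P.~Spiga, and H.~Zhang.
The Hall--Paige conjecture, and synchronization for affine and diagonal groups.
\emph{J. Algebra} 545 (2020), 27--42.

\bibitem[CC06]{CC}
M.~Chertkov and V.~Y. Chernyak.
Loop series for discrete statistical models on graphs.
\emph{J. Stat. Mech. Theory Exp.} (2006), P06009.

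\bibitem[Ebe17]{moreon}
S.~Eberhard.
More on additive triples of bijections.
arXiv:1704.02407.

\bibitem[EMM19]{EMM-cyclic}
S.~Eberhard, F.~Manners, and R.~Mrazovi\'c.
Additive triples of bijections, or the toroidal semiqueens problem.
\emph{J. Eur. Math. Soc.} 21 (2019), 441--463.

\bibitem[EMM22]{EMM}
S.~Eberhard, F.~Manners, and R.~Mrazovi\'c.
An asymptotic for the Hall--Paige conjecture.
\emph{Adv. Math.} 404 (2022), 108423. arXiv:2003.01798.

\bibitem[EMM23]{EMM-quasi}
S.~Eberhard, F.~Manners, and R.~Mrazovi\'c.
Transversals in quasirandom latin squares.
\emph{Proc. Lond. Math. Soc.} 127 (2023), 84--115. arXiv:2209.02180.

\bibitem[Eva09]{evans}
A.~B. Evans.
The admissibility of sporadic simple groups.
\emph{J. Algebra} 321 (2009), 105--116.

\bibitem[HP55]{hp}
M.~Hall and L.~J. Paige.
Complete mappings of finite groups.
\emph{Pacific J. Math.} 5 (1955), 541--549.

\bibitem[LWZ26]{LWZ}
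W.~Lu, G.~Wang, and Z.~Zhang.
A dense Hall--Paige conjecture.
arXiv:2612.44549.

\bibitem[MP25]{MP}
A.~M\"uyesser and A.~Pokrovskiy.
A random Hall--Paige conjecture.
\emph{Invent. Math.} 240 (2025), 779--867.

\bibitem[Rad97]{radhakrishnan}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
\emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem[Ser77]{serre}
J.-P. Serre.
\emph{Linear representations of finite groups}.
Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[WC10]{WC}
Y.~Watanabe and M.~Chertkov.
Belief propagation and loop calculus for the permanent of a non-negative matrix.
\emph{J. Phys. A} 43 (2010), 242002. arXiv:0911.1419.

\bibitem[Wil09]{wilcox}
S.~Wilcox.
Reduction of the Hall--Paige conjecture to sporadic simple groups.
\emph{J. Algebra} 321 (2009), 1407--1428.

\end{thebibliography}

\end{document}
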